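# Rigidity of Ohno-type relations for parametrized multiple series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igarashi proved that the Ohno sums of his parametrized multiple series are invariant under duality for every value of the parameter $\alpha$. We fix any one non-integral $\alpha$ and determine all linear relations among these Ohno sums. They form the annihilator of an explicit space built from Lie brackets, and each of them holds for every $\alpha$. More generally, at such an $\alpha$ all algebraic relations among Igarashi's two-parameter series, as functions of the second parameter, come from linear relations which persist for all $\alpha$. This persistence fails at every positive integer. For the series from which Igarashi derived his theorem, we list all algebraic relations.

**Keywords:** Parametrized multiple series; Ohno's relation; Difference equation; Algebraic independence

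## 1. Introduction

An index $\mathbf k=(k_1,\dots,k_n)$ of positive integers is admissible when $k_n\ge2$. Its weight is $k_1+\dots+k_n$, and its multiple zeta value (MZV) is $\sum_{0<m_1<\dots<m_n}m_1^{-k_1}\cdots m_n^{-k_n}$. We encode $\mathbf k$ by the word
$$w(\mathbf k)=X^{k_1-1}Y\cdots X^{k_{n-1}-1}Y\,X^{k_n-2}\in\mathfrak H:=\mathbb C\langle X,Y\rangle .$$
Admissible indices of weight $k$ correspond bijectively to words of length $k-2$. Let $\tau$ be the anti-automorphism of $\mathfrak H$ exchanging $X$ and $Y$. The dual index $\mathbf k'$ is given by $w(\mathbf k')=\tau w(\mathbf k)$.

Throughout, $\operatorname{Re}\alpha>0$ and $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$. Igarashi [6, 7, 8] studied the series
$$Z(\mathbf a|\mathbf b;\alpha,\beta)=\sum_{0\le m_1<\dots<m_n}\frac{(\alpha)_{m_1}}{m_1!}\frac{m_n!}{(\alpha)_{m_n+1}}\prod_{i=1}^n\frac1{(m_i+\alpha)^{a_i}(m_i+\beta)^{b_i}}.\tag1$$
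We take integers $a_i,b_i\ge0$ with $a_i+b_i\ge1$. By comparison with [6, Proposition 2.1], these series converge absolutely and locally uniformly for $\beta\notin\mathbb Z_{\le0}$. Write $Z(\mathbf k;\alpha,\beta)$ for the case $\mathbf a=\mathbf 0$, $\mathbf b=(k_1,\dots,k_{n-1},k_n-1)$, and put $Z(\mathbf k;\alpha)=Z(\mathbf k;\alpha,\alpha)$. The Ohno sums are
$$S_l(\mathbf k;\alpha)=\sum_{\substack{l_1+\dots+l_n=l\\ l_i\ge0}}Z(k_1+l_1,\dots,k_n+l_n;\alpha).$$

**Theorem A** (Igarashi [6, Theorem 1.1]). *We have $S_l(\mathbf k;\alpha)=S_l(\mathbf k';\alpha)$ for all admissible $\mathbf k$, all $l\ge0$ and all $\alpha$.*

The case $\alpha=1$ is Ohno's relation for MZVs [11]. Murahara and Onozuka [10] reproved Theorem A by connected sums. Hirose, Murahara and Onozuka [2] showed that the $\mathbb Q$-linear relations among the $Z(\mathbf k;\alpha)$ which hold *identically in $\alpha$* are exactly the linear part of Kawashima's relation [9].

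Their result leaves open what happens at a given $\alpha$. For $\alpha=1$, Hirose, Murahara, Onozuka and Sato [3] asked for all relations among Ohno sums which hold for every $l$. They found the double Ohno relation, which follows formally from Ohno's relation and so holds for every $\alpha$. They also found further relations, such as
$$S_l(1,2,3;1)+S_l(1,3,2;1)+S_l(3,1,2;1)-S_l(2,4;1)-3S_l(3,3;1)=0.\tag2$$

We answer the same question at every non-integral $\alpha$. Define a $\mathbb C[\xi]$-bilinear product on $\mathfrak H[\xi]$ by
$$v\circ w=v\,(X-Y+\epsilon\xi)\,w,\qquad \epsilon=1-[v\text{ ends in }X]-[w\text{ begins with }X],$$
for words $v,w$, where $[\cdot]$ is $1$ for a true statement and $0$ otherwise. Put $h_n=\sum_{i=0}^nX^iY^{n-i}$ for $n\ge0$. Let $W\subset\mathfrak H$ be spanned by the coefficients of the powers of $\xi$ in the $h_n$ and in all their iterated commutators for $\circ$.

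**Theorem 1.1.** *Fix $\alpha_0\notin\mathbb Z$ with $\operatorname{Re}\alpha_0>0$. For complex numbers $c_{\mathbf k}$, almost all zero, the following are equivalent.*

(i) *$\sum c_{\mathbf k}S_l(\mathbf k;\alpha_0)=0$ for infinitely many $l$.*

(ii) *$\sum c_{\mathbf k}S_l(\mathbf k;\alpha)=0$ for all $l\ge0$ and all $\alpha$.*

(iii) *The linear form $c:w(\mathbf k)\mapsto c_{\mathbf k}$ vanishes on $W$.*

Since $\tau$ fixes $W$ pointwise, this contains Theorem A (Remark 3.2). The relations at $\alpha_0$ are thus independent of $\alpha_0$, defined over $\mathbb Q$ and graded by weight. The equivalence of (ii) and (iii) rests on a dual form of the theorem of [2]. The main point is that (i) implies (ii).

The generating function of the Ohno sums is itself a series (1):
$$\sum_{l\ge0}S_l(\mathbf k;\alpha)\xi^l=Z(k_1-1,\dots,k_{n-1}-1,k_n-2\,|\,1,\dots,1;\alpha,\alpha-\xi)\qquad(|\xi|<\operatorname{Re}\alpha).\tag3$$
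We deduce Theorem 1.1 from a result which covers all the series (1) and all algebraic relations.

**Theorem 1.2.** *Let $\alpha_0$ be as above, and let $Z_1,\dots,Z_r$ be series of the form (1).*

(i) *Let $\varphi_j\in\mathbb C(\xi)$. If $\sum\varphi_j(\xi)Z_j(\alpha,\alpha-\xi)$ is a rational function of $\xi$ for $\alpha=\alpha_0$, then it is rational for every $\alpha$, with a denominator independent of $\alpha$.*

(ii) *If $1,Z_1(\alpha_0,\beta),\dots,Z_r(\alpha_0,\beta)$ are linearly independent over $\mathbb C(\beta)$, then the $Z_j(\alpha_0,\beta)$ are algebraically independent over $\mathbb C(\beta)$.*

The range of $\alpha_0$ is exact: (i) is false at every positive integer (Proposition 3.3).

Igarashi obtained Theorem A from the Taylor expansion at $\beta=\alpha$ of the duality
$$Z(\mathbf k;\alpha,\beta)=Z(\mathbf k';\beta,\alpha),\tag4$$
and the two statements are equivalent [6, Propositions 2.3 and 2.5–2.7]. For these series we can list every further relation. Write $Z(w)=Z(\mathbf k;\alpha,\beta)$ when $w=w(\mathbf k)$. A necklace is the set of cyclic rotations of a word, and $\zeta(s;\alpha)$ is the Hurwitz zeta function.

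**Theorem 1.3.** *For every necklace $\omega$ whose words contain $Y$,*
$$(\alpha-\beta)\sum_{w\in\omega}Z(w)+\sum_{wX\in\omega}Z(w)-\sum_{wY\in\omega}Z(w)=\begin{cases}-\zeta(n+1;\alpha)&\text{if }\omega=\{Y^n\},\\0&\text{otherwise.}\end{cases}\tag5$$
*For each fixed $\alpha\notin\mathbb Z$, these identities generate the ideal of all algebraic relations over $\mathbb C(\beta)$ among the functions $\beta\mapsto Z(\mathbf k;\alpha,\beta)$.*

At $\beta=\alpha$, (5) is the cyclic sum formula [4, 5]. A two-parameter version for other series of type (1) is given in [8]. By Theorem 1.3, (4) and (5) generate all algebraic relations among the functions occurring in (4).

Section 2 realizes the series (1) as coordinates of one universal function, finds its Zariski closure, and proves Theorem 1.2. Section 3 proves Theorem 1.1 and treats integral $\alpha$. Section 4 proves Theorem 1.3 and shows that (4) gives all linear relations with constant coefficients.

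## 2. Difference equations and proof of Theorem 1.2

This section uses two difference equations. The first shifts $\alpha$, and extends the expression of $Z(\mathbf k;\alpha)$ by Hurwitz multiple zeta values in [2]. The second shifts $\xi=\alpha-\beta$. For Ohno sums of MZVs, such an equation is due to Okuda and Ueno [12]. We obtain ours by exchanging matrix factors, as in Borodin's isomonodromy transformations [1].

We write $\operatorname{Ad}(g)v=gvg^{-1}$ and $\operatorname{ad}(g)v=[g,v]$. For a function $g(u)$ with invertible values, put
$$g\star v=gvg^{-1}-g'g^{-1}.$$
Then $(g_1g_2)\star v=g_1\star(g_2\star v)$.

Let $x,y$ lie in a finite-dimensional $\mathbb C$-algebra, with $y$ in a nilpotent ideal. Suppose that $r_m=(m+\alpha-x)^{-1}$ exists for all $m\ge0$. Put $P(u)=(u-x)^{-1}(u-y)$ and
$$K(\alpha)=\sum_{n\ge1}\ \sum_{0\le m_1<\dots<m_n}\frac{(\alpha)_{m_1}}{m_1!}\frac{m_n!}{(\alpha)_{m_n+1}}\,r_{m_1}yr_{m_2}\cdots yr_{m_n}.$$
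Only finitely many $n$ contribute, and the series converges absolutely by comparison with (1).

**Proposition 2.1.** *We have $K(\alpha+M)=O(1/M)$ as $M\to\infty$, and*
$$(\alpha-x)K(\alpha)(\alpha-y)=1+(\alpha-y)K(\alpha+1)(\alpha-x),\tag6$$
$$K(\alpha)(x-y)=P(\alpha)\star\bigl(K(\alpha+1)(x-y)\bigr).\tag7$$

*Proof.* Put $a=\alpha-y$ and $b=\alpha-x$. Collect the terms with $m_n=m$, so that $K(\alpha)=\sum v_m\,m!/(\alpha)_{m+1}$. Then
$$v_m(m+b)=\frac{(\alpha)_m}{m!}+\sum_{j<m}v_jy.$$
Hence $p(t)=(1-t)^{\alpha-1}\sum v_mt^m=\sum p_mt^m$ satisfies
$$\mathcal Lp:=t(1-t)p'+p\bigl((1-t)b+t(a-1)\bigr)=1,$$
that is,
$$p_0=b^{-1},\qquad p_m(m+b)=p_{m-1}(m+b-a).\tag8$$
Using an algebra norm in which $y$ is small, we get $p_m=O(m^{-\operatorname{Re}\alpha+\varepsilon})$. The beta integral gives
$$K(\alpha)=\int_0^1p(t)\,dt=\sum_{m\ge0}\frac{p_m}{m+1}.$$
When $\alpha$ is replaced by $\alpha+M$, (8) gives $\|p_0\|=O(1/M)$ and $\|p_m\|\le\|p_{m-1}\|(m+C)/(m+M-C)$ with a constant $C$. This proves the estimate.

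Put $J=\sum_{m\ge1}p_m/m$. Dividing (8) by $m$ and summing, we obtain
$$Jb+K(\alpha)(a-b)=b^{-1}.$$
Let $p^+$ be the series $p$ for $\alpha+1$. Direct calculation gives
$$\mathcal L\Bigl(\frac{t\,p^+}{1-t}\Bigr)=\frac t{1-t},\qquad \mathcal L\Bigl(\frac1{1-t}\Bigr)=b+\frac{at}{1-t}.$$
The operator $\mathcal L$ is injective on power series and commutes with left multiplication by constants. Therefore $1=b(1-t)p+atp^+$. Thus $ap^+_{m-1}=b(p_{m-1}-p_m)$, and
$$aK(\alpha+1)=b\,(K(\alpha)-J).$$
Eliminating $J$ gives (6). Finally, (7) follows from $P(\alpha)\star0=b^{-1}a^{-1}(a-b)$ and $ba^{-1}(a-b)=(a-b)a^{-1}b$. ∎

The next lemma is of a kind familiar in difference Galois theory and summation theory [13, 14]. It is where non-integrality enters.

**Lemma 2.2.** *Let $\alpha\notin\mathbb Z$ and $\eta=\xi+1-\alpha$. Let $V$ be a complex vector space with basis $b_1,\dots,b_n$, and let $Hb_i=k_ib_i$ with $k_i\in\mathbb Z$. Say that an operator $A$ has weight $k$ if $[H,A]=kA$.*

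*Let $A_j,B_j$ $(j\ge1)$ be operators, almost all zero, which map each $b_i$ into the span of the later basis vectors. Assume that $B_j$ has weight $0$, and that $A_j$ is a sum of operators of weights $-1,0,1$, with weight $1$ absent from $A_1$. Put*
$$\Phi(\xi)=(\xi/\eta)^H\exp\Bigl(\sum B_j\eta^{-j}\Bigr)\exp\Bigl(\sum A_j\xi^{-j}\Bigr).$$
*If a $\mathbb C(\xi)$-subspace $U\subset\mathbb C(\xi)\otimes V$ is stable under $v(\xi)\mapsto\Phi(\xi)^{-1}v(\xi+1)$, then $U=\mathbb C(\xi)\otimes U_0$ for a subspace $U_0\subset V$ stable under $H$ and all $A_j,B_j$.*

When $H$ and all $B_j$ vanish, $\alpha$ plays no role.

*Proof.* The exterior power $\bigwedge^{\dim U}V$ satisfies the same hypotheses, so we may assume that $U$ is spanned by one vector $v=\sum v_ib_i$. Normalize its first non-zero coordinate $v_{i_0}$ to be $1$. With $\chi=\xi/\eta$, we then have $\Phi(\xi)v(\xi)=\chi^{k_{i_0}}v(\xi+1)$.

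We show by induction on $i\ge i_0$ that $v^{(i)}=\sum_{t\le i}v_tb_t$ is a constant eigenvector of $H$, and that the first $i$ coordinates of all $A_jv^{(i)}$ and $B_jv^{(i)}$ vanish. This is clear for $i=i_0$. Assume it for $i-1$, and put $k=k_i-k_{i_0}$. The $i$-th coordinate of our equation is
$$\chi^k\bigl(v_i(\xi)+r+s\bigr)=v_i(\xi+1),$$
where $r=\sum_j(A_jv^{(i-1)})_i\,\xi^{-j}$ and $s=\sum_j(B_jv^{(i-1)})_i\,\eta^{-j}$. Here $s=0$ unless $k=0$, and $r=0$ unless $|k|\le1$.

Since $\alpha\notin\mathbb Z$, each coset of $\mathbb Z$ contains at most one point where $\chi^{\pm1}$, $r$ or $s$ has a pole. If $p$ and $q$ were the leftmost and rightmost poles of $v_i$ in a coset, both $p-1$ and $q$ would be such points. Hence $v_i$ is a polynomial.

If $k=0$, it follows that $r=s=0$ and that $v_i$ is constant. If $k\ne0$, then $r=\chi^{-k}v_i(\xi+1)-v_i(\xi)$. For $k=-1$ this is regular at $0$. For $k=1$ it has at most a simple pole at $0$, while $r$ has no term in $\xi^{-1}$. So $r=0$ in all cases. Counting the zeros and poles in $\mathbb Z$ on both sides of $\chi^kv_i(\xi)=v_i(\xi+1)$ then gives $v_i=0$. This completes the induction. ∎

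We now introduce the universal function. Let $\mathcal P$ be the graded $\mathbb C$-algebra with generators $e,N,Q_n$ $(n\ge1)$, of degrees $0,1,n$, and relations
$$e^2=e,\qquad eN=Ne=N,\qquad eQ_1f=0,\quad\text{where } f=1-e.$$
Its graded pieces are finite-dimensional. A hat denotes completion, and limits are taken degree by degree. A *coordinate* on $\widehat{\mathcal P}$ is a linear form which depends on only finitely many degrees. For a scalar $t$, write $t^e=te+f$. Put
$$\Xi=\xi e+N,\qquad T_\xi(u)=(1-\Xi/u)^{-1},\qquad Q(u)=1+\sum_{n\ge1}Q_nu^{-n},$$
$$P_\xi(u)=T_\xi(u)Q(u),\qquad F_M(u,\xi)=P_\xi(u)P_\xi(u+1)\cdots P_\xi(u+M-1).$$

In any truncation of $\mathcal P$,
$$\operatorname{Ad}P_\xi(\alpha+m)=1+m^{-1}\operatorname{ad}(\xi e+N+Q_1)+O(m^{-2}).$$
The operator $\operatorname{ad}e$ is diagonalizable with eigenvalues $0,\pm1$. The operator $\operatorname{ad}(N+Q_1)$ raises degrees, so it is arbitrarily small in a suitably weighted norm. Hence $\operatorname{Ad}F_M=O(M^{|\operatorname{Re}\xi|+\varepsilon})$. Also $P_\xi(\alpha+m)\star0=O(m^{-2})$. Therefore
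$$\Lambda(\alpha,\xi):=\lim_{M\to\infty}F_M(\alpha,\xi)\star0=\sum_{m\ge0}\operatorname{Ad}\bigl(F_m(\alpha,\xi)\bigr)\bigl(P_\xi(\alpha+m)\star0\bigr)\tag9$$
exists and is holomorphic in $\xi$ for $|\operatorname{Re}\xi|<1$, $\xi\ne\alpha$. The limit is unchanged if $0$ is replaced by a sequence which is $O(1/M)$. Clearly
$$\Lambda(\alpha,\xi)=P_\xi(\alpha)\star\Lambda(\alpha+1,\xi).\tag{10}$$

The same estimates apply to $P(u)$ in a finite-dimensional graded algebra, provided that $y$ and $x-\xi e$ have positive degree for some idempotent $e$ of degree $0$. In that case Proposition 2.1 gives
$$K(\alpha)(x-y)=\lim_{M\to\infty}\bigl(P(\alpha)\cdots P(\alpha+M-1)\bigr)\star0\qquad(|\operatorname{Re}\xi|<1).\tag{11}$$

The following lemma holds in any completed graded algebra containing elements $e,N$ as above. We write $T=T_\xi$, and $\Xi^{-1}$ for the inverse of $\Xi$ in the corner algebra with unit $e$. Let $\mathcal G$ be the group of series $G=\sum_{n\ge0}G_nu^{-n}$ such that $G_0=1$, the component of degree $0$ is $1$, and each homogeneous component is a polynomial in $u^{-1}$ and $\xi^{\pm1}$.

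**Lemma 2.3.** *Let $G\in\mathcal G$.*

(a) *The equation $z=-\Xi^{-1}e(1-z)G_1(1+z)f$ has a unique solution $z=ezf$ with no component of degree $0$. We have $(1-z)TG(1+z)=T\widetilde G$, where $\widetilde G\in\mathcal G$ and $e\widetilde G_1f=0$.*

(b) *If $\gamma=f+\sum_{n\ge0}G_ne\,\Xi^{-n}$, then $\gamma^{-1}GT\gamma=T\widehat G$ with $\widehat G\in\mathcal G$.*

*Proof.* (a) The equation determines $z$ degree by degree. Since $z^2=0$ and $zT=z$, we have $\widetilde G=(1-z+\Xi z/u)G(1+z)$. Its coefficient of $u^{-1}$ is $\Xi z+(1-z)G_1(1+z)$.

(b) Each $e(u^{-n}-\Xi^{-n})T$ is a polynomial in $u^{-1}$. So, in each degree, are $GT-\gamma T$ and $\widehat G=\gamma+T^{-1}\gamma^{-1}(GT-\gamma T)\gamma$. By its definition, $\widehat G$ equals $1$ at $u=\infty$ and in degree $0$. ∎

**Proposition 2.4.** *For each series $Z$ of the form (1), there is a $\mathbb C(\xi)$-linear combination $\lambda_Z$ of coordinates, independent of $\alpha$, such that $Z(\alpha,\alpha-\xi)=\lambda_Z(\Lambda(\alpha,\xi))$.*

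*Proof.* By partial fractions we may assume that $a_ib_i=0$ for all $i$. Take $d\ge\sum(a_i+b_i)$. Let $\mathcal A$ be generated by an idempotent $e$ of degree $0$ and by $\nu,y$ of degree $1$, subject to $e\nu=\nu e$ and to the vanishing of all degrees above $d$. It has a basis of monomials $g_1yg_2\cdots yg_n$, where each $g_i$ is some $e\nu^j$ or $f\nu^j$. For $x=\xi e+\nu$ and $\beta=\alpha-\xi$,
$$r_m=\sum_{j\ge0}\frac{e\nu^j}{(m+\beta)^{j+1}}+\sum_{j\ge0}\frac{f\nu^j}{(m+\alpha)^{j+1}}.$$
Thus $Z$ is a coefficient of $K(\alpha)$ in degree less than $d$.

With $N=e\nu$ we have $P(u)=T(u)(1-f\nu/u)^{-1}(1-y/u)$. By Lemma 2.3(a), this equals $\operatorname{Ad}(1+z)(T\widetilde G)$. Map $e,N,Q_n$ to $e,e\nu,\widetilde G_n$, and compose with $\operatorname{Ad}(1+z)$. This defines a homomorphism $\pi:\mathcal P\to\mathcal A[\xi^{\pm1}]$ with $\pi(P_\xi)=P$. It kills all large degrees, because $\widetilde G_n=0$ for large $n$. By (11),
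$$\pi(\Lambda(\alpha,\xi))=K(\alpha)(x-y).$$

It remains to show that $v(x-y)$ determines the components of $v\in\mathbb C(\xi)\otimes\mathcal A$ of degree less than $d$. Suppose that $v(x-y)=0$ and that the lowest component $v_j$ has degree $j<d$. In degree $j$ we get $v_je=0$. Multiplying by $f$ on the right, we get $v_j\nu=v_jyf$ in degree $j+1$. The two sides involve disjoint sets of basis monomials, so $v_j=0$. ∎

Next we derive the difference equation in $\xi$.

**Proposition 2.5.** *There are derivations $\delta_j$ of $\mathcal P$, of degree $j\ge1$, with $e\,\delta_1(e)f=0$ and the following property. Put $\rho_\xi=\exp(\sum\delta_j\xi^{-j})$ and $\eta=\xi+1-\alpha$. For $-1<\operatorname{Re}\xi<0$ and $\eta\ne0$,*
$$\Lambda(\alpha,\xi+1)=\operatorname{Ad}\bigl((\xi/\eta)^e(1+N/\eta)^{-1}\bigr)\,\rho_\xi\Lambda(\alpha,\xi)-e(\eta+N)^{-1}.\tag{12}$$

*Proof.* Put $s=(-u/\xi)^e$ and $G=sQs^{-1}$. The relation $eQ_1f=0$ ensures that $G\in\mathcal G$. Apply Lemma 2.3(b) to $G$, and then (a) to $\widehat G$. With $g=\gamma(1+z)$ we obtain
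$$GT=g\,T\widetilde Q\,g^{-1},\qquad\widetilde Q\in\mathcal G,\qquad e\widetilde Q_1f=0.$$
By construction, the components of degree $j$ of $g$ and $\widetilde Q$ are homogeneous of degree $-j$ in $(u,\xi)$. In particular, $g=1+\sum g_j\xi^{-j}$ with $g_j\in\mathcal P$ of degree $j$.

We have $\gamma f=f$ and $\Xi+\widehat G_1=\gamma^{-1}(\Xi+G_1)\gamma$. Hence
$$e\widehat G_1f=e\gamma^{-1}e\,G_1f=-\xi^{-1}e\gamma^{-1}e\,Q_2f,$$
which has no component of degree $1$. Neither, then, has $z$. Thus $eg_1f=0$.

Fix $u$ and let $\xi\to\infty$. Then $g\to1$ and $s^{-1}T\to1$. Also $s^{-1}gs\to1$, because $egf=O(\xi^{-2})$. Therefore
$$\widetilde Q=(T^{-1}s)(s^{-1}g^{-1}s)\,Q\,(s^{-1}T)\,g\longrightarrow Q.$$
By homogeneity, $\widetilde Q_n=Q_n+\sum_{j\ge1}Q_{n,j}\xi^{-j}$ with $Q_{n,j}$ of degree $n+j$.

Let $\phi$ be the continuous endomorphism of $\widehat{\mathcal P}$ which fixes $e,N$ and sends $Q_n$ to $\widetilde Q_n$. Put $\rho_\xi=\operatorname{Ad}(g)\circ\phi$. This is the identity plus operators of degree $j\ge1$ multiplied by $\xi^{-j}$, so its logarithm has the required form. Moreover $e\,\delta_1(e)f=e[g_1,e]f=0$, and $\rho_\xi(P_\xi)=GT$.

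Put $R(u)=f+\xi^{-1}(\xi+1-u+N)e$. Then $R(u)T_{\xi+1}(u)=s$ and $R(u+1)^{-1}=s^{-1}T_\xi(u)$. Hence
$$R(u)P_{\xi+1}(u)R(u+1)^{-1}=GT=\rho_\xi(P_\xi(u)),$$
and consequently
$$F_M(u,\xi+1)=R(u)^{-1}\rho_\xi\bigl(F_M(u,\xi)\bigr)R(u+M).$$
Since $R(\alpha+M)\star0=O(1/M)$, passing to the limit gives $\Lambda(\alpha,\xi+1)=R(\alpha)^{-1}\star\rho_\xi\Lambda(\alpha,\xi)$. This is (12). ∎

Write $q=\log Q=\sum q_nu^{-n}$. Let $\mathfrak g\subset\mathcal P$ be the Lie algebra generated by the $q_n$ and the $eN^j$ $(j\ge0)$. Let $\mathfrak i$ be its ideal generated by the $eN^j$. Both are graded.

**Proposition 2.6.** (i) *For every $\alpha$, we have $\Lambda(\alpha,\xi)\in\Lambda(\alpha,0)+\widehat{\mathfrak i}$.*

(ii) *Let $\alpha\notin\mathbb Z$. If a polynomial in the coordinates, with coefficients in $\mathbb C(\xi)$, vanishes at $\Lambda(\alpha,\xi)$ identically in $\xi$, then it vanishes on all of $\Lambda(\alpha,0)+\widehat{\mathfrak i}$.*

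*Proof.* *Step 1: a derivation of degree $-1$.* Define a derivation $\partial$ of $\mathcal P$ by
$$\partial e=0,\qquad\partial N=-e,\qquad\partial Q_{n+1}=(e-n)Q_n\quad(n\ge0,\ Q_0=1).$$
It respects the defining relations. We have $\partial Q=Q'+eQ/u$ and $\partial T=T'-eT/u$, so $\partial P_\xi=P_\xi'$. The units of $\widehat{\mathcal P}$ act on $\widehat{\mathcal P}$ by the affine maps
$$g\cdot v=gvg^{-1}-(\partial g)g^{-1},$$
and $P_\xi\star v=P_\xi\cdot v$. Infinitesimally, $x\in\widehat{\mathcal P}$ acts by the vector field $v\mapsto[x,v]-\partial x$.

Put $E=\sum_{n\ge0}(\operatorname{ad}q)^n/(n+1)!$. Then $E(\partial q)=(\partial Q)Q^{-1}=E(q')+e/u$. Hence $\partial q=q'+E^{-1}(e/u)$, and $\partial\mathfrak g\subset\mathfrak g$.

We also have $\mathfrak i\subset\partial\mathfrak i$. Indeed, $\mathfrak i$ is spanned by the elements $\Theta(eN^j)$, where $\Theta$ is a product of operators $\operatorname{ad}x$ with $x\in\mathfrak g$ homogeneous. Now
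$$\partial\,\Theta(N^{j+1})=[\partial,\Theta](N^{j+1})-(j+1)\,\Theta(eN^j),$$
and $[\partial,\Theta]$ is a sum of such products of smaller degree. The claim follows by induction on the degree of $\Theta$.

The action of $Q(u)$ preserves $\widehat{\mathfrak g}$ and respects congruences modulo $\widehat{\mathfrak i}$. The element $T_\xi(u)$ is the exponential of an element of $e\mathbb C[[N]]$, so it acts trivially on $\widehat{\mathfrak g}/\widehat{\mathfrak i}$. Thus $F_M\cdot0$ is independent of $\xi$ modulo $\widehat{\mathfrak i}$. This proves (i).

*Step 2: the equation in $\xi$.* Let $\alpha\notin\mathbb Z$. Let $I_\alpha$ be the ideal of polynomials described in (ii), and let $J_\alpha$ consist of its elements with constant coefficients. Equation (12) reads $\Lambda(\alpha,\xi+1)=\Phi(\xi)\Lambda(\alpha,\xi)$, where
$$\Phi(\xi)v=(\xi/\eta)^e\cdot\bigl((1+N/\eta)^{-1}\cdot\rho_\xi v\bigr).$$
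By the identity theorem, $I_\alpha$ is stable under $F(\xi,v)\mapsto F(\xi+1,\Phi(\xi)v)$.

Let affine maps act on polynomials by composition with their inverses. We apply Lemma 2.2 to the polynomials of bounded degree on a truncation of $\mathcal P$. The operators $H$, $B_j$, $A_j$ are induced by $e$, $(-N)^j/j$, $\delta_j$, respectively.

To check the hypotheses, give the coordinates on the degree-$i$ part of $\mathcal P$ the degree $i+1$. Then $H$ preserves degrees and $A_j,B_j$ lower them, which gives triangularity. The $B_j$ commute with $H$. For any derivation $\delta$, put $x_+=e\delta(e)f$ and $x_-=f\delta(e)e$. Then $\delta-\operatorname{ad}(x_--x_+)$ kills $e$ and so has weight $0$, while $\operatorname{ad}x_\pm$ has weight $\pm1$. For $\delta_1$ we have $x_+=0$.

It follows that $I_\alpha=\mathbb C(\xi)\otimes J_\alpha$. Let $\mathfrak t_\alpha\subset\widehat{\mathcal P}$ be the closed Lie subalgebra of elements whose vector fields preserve $J_\alpha$. The lemma also shows that $eN^j\in\mathfrak t_\alpha$ for all $j\ge0$.

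*Step 3: the equation in $\alpha$.* By (10), $P_\xi(\alpha)$ carries $I_{\alpha+1}$ onto $I_\alpha$. By Step 2, $T_\xi(\alpha)$ preserves $I_\alpha$. So $Q(\alpha)$ carries $J_{\alpha+1}$ onto $J_\alpha$, and
$$\mathfrak t_\alpha=\operatorname{Ad}(Q(\alpha))\,\mathfrak t_{\alpha+1}.\tag{13}$$

Fix a truncation of $\mathcal P$, and denote images in it by bars. Let $U$ be the space of rational functions $v(u)$ such that $v(\alpha+m)\in\bar{\mathfrak t}_{\alpha+m}$ for all large integers $m$. By (13), it is stable under $v(u)\mapsto\operatorname{Ad}(Q(u))v(u+1)$. By Lemma 2.2 with $H=B_j=0$, the space $U_0$ of its constant elements is stable under all $\operatorname{ad}q_n$.

Since $U_0$ is a Lie algebra containing the $eN^j$, it contains $\bar{\mathfrak i}$. Thus $\bar{\mathfrak i}\subset\bar{\mathfrak t}_{\alpha+m}$ for large $m$. As $\operatorname{Ad}Q(u)$ preserves $\bar{\mathfrak i}$, (13) gives $\bar{\mathfrak i}\subset\bar{\mathfrak t}_\alpha$. The truncation was arbitrary, so $\mathfrak i\subset\mathfrak t_\alpha$.

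*Step 4: dimensions.* In a fixed truncation, let $\mathcal Z$ be the Zariski closure over $\mathbb C$ of the values $\Lambda(\alpha,\xi)$. At a smooth point $v$ of $\mathcal Z$, the tangent space contains $[x,v]-\partial x$ for every $x\in\mathfrak i$.

Given $y\in\mathfrak i$ of degree $j$, Step 1 provides $x\in\mathfrak i$ of degree $j+1$ with $-\partial x=y$. The resulting tangent vector is $y$ plus terms of higher degree. Hence $\dim\mathcal Z\ge\dim\bar{\mathfrak i}$. By (i), $\mathcal Z$ is the whole image of $\Lambda(\alpha,0)+\widehat{\mathfrak i}$. Since $J_\alpha$ spans $I_\alpha$, this proves (ii). ∎

*Proof of Theorem 1.2.* (i) Put $\lambda=\sum\varphi_j\lambda_{Z_j}$. If $\lambda(\Lambda(\alpha_0,\xi))$ is rational, Proposition 2.6(ii) shows that $\lambda$ vanishes on $\mathfrak i$. By Proposition 2.6(i), $\lambda(\Lambda(\alpha,\xi))=\lambda(\Lambda(\alpha,0))$ for every $\alpha$. The right side is rational in $\xi$, and a common denominator of the coefficients of $\lambda$ serves for all $\alpha$.

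(ii) By Proposition 2.6(i), the hypothesis makes the restrictions of the $\lambda_{Z_j}$ to $\mathfrak i$ linearly independent over $\mathbb C(\xi)$. So no non-zero polynomial in the $\lambda_{Z_j}$ vanishes on $\Lambda(\alpha_0,0)+\widehat{\mathfrak i}$. Now apply Proposition 2.6(ii). ∎

## 3. Proof of Theorem 1.1 and the case of integral $\alpha$

We first describe the relations valid for all $\alpha$, and then pass to a single $\alpha_0$ by Theorem 1.2. Take $x=X$ and $y=Y$ in truncations of $\mathfrak H$, so that $K(\alpha)=\sum Z(\mathbf k;\alpha)w(\mathbf k)$. Put $D=X-Y$. Let $\mathfrak L$ be the Lie algebra generated by the $h_n$ under the bracket $vDw-wDv$. The next proposition is a dual form of the main result of [2]; we prove it in our notation.

**Proposition 3.1.** *In every truncation of $\mathfrak H$, the values $K(\alpha)$ span the image of $\mathfrak L$.*

*Proof.* The injective map $v\mapsto vD$ raises degrees by one and turns our bracket into the commutator. So it suffices to show that, in every truncation, the $K(\alpha)D$ span the Lie algebra $\mathfrak l$ generated by the coefficients of
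$$\Omega(u):=P(u)\star0=(u-X)^{-1}(u-Y)^{-1}D=\sum_{n\ge0}h_nD\,u^{-n-2}.$$
Since $P'=-\Omega P$ and $P(\infty)=1$, we have $P(u)\in\exp\mathfrak l$. Thus $K(\alpha)D\in\mathfrak l$ by (11).

Conversely, the affine map $v\mapsto P(u)\star v$ is unipotent triangular, polynomial in $u^{-1}$, and the identity at $u=\infty$. By (7), Lemma 2.2 with $H=B_j=0$ applies to the affine functions over $\mathbb C(u)$ which vanish at $K(u)D$. Hence the affine hull of the values $K(\alpha)D$ is stable under all these maps.

This hull contains $0=\lim K(\alpha+M)D$, so it is a vector space. It contains $\Omega(u)$ and is stable under $\operatorname{Ad}P(u)$. By differentiation it is stable under $\operatorname{ad}\Omega(u)$. Therefore it contains $\mathfrak l$. ∎

*Proof of Theorem 1.1.* Let $\sigma$ be the $\mathbb C[\xi]$-linear map which replaces every maximal power $X^j$ in a word by $X^j+\xi X^{j-1}+\dots+\xi^j$. Write $\sigma=\sum\sigma_l\xi^l$ on $\mathfrak H$. By definition,
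$$\sum_{\mathbf k}S_l(\mathbf k;\alpha)\,w(\mathbf k)=\sigma_lK(\alpha).$$
By Proposition 3.1, (ii) holds exactly when $c$ vanishes on $\sum_l\sigma_l\mathfrak L$.

The inverse of $\sigma$ replaces $X^j$ by $X^{j-1}(X-\xi)$ for $j\ge1$. Examining the powers of $X$ at the junction of two words $v,w$, we find
$$\sigma^{-1}(v)\,X\,\sigma^{-1}(w)=\sigma^{-1}\bigl(v(X+\epsilon\xi)w\bigr),\qquad\sigma^{-1}(v)\,Y\,\sigma^{-1}(w)=\sigma^{-1}(vYw).$$
Hence $\sigma(vDw)=\sigma(v)\circ\sigma(w)$. Moreover $\sigma(h_n)=\sum_{j=0}^n\xi^jh_{n-j}$. So $\sigma\mathfrak L$ spans over $\mathbb C[\xi]$ the Lie algebra generated by the $h_n$ for $\circ$. Thus $\sum_l\sigma_l\mathfrak L=W$, and (ii) is equivalent to (iii).

Clearly (ii) implies (i). For the converse, put
$$O(\alpha,\xi)=\sum_{\mathbf k}c_{\mathbf k}\sum_{l\ge0}S_l(\mathbf k;\alpha)\xi^l.$$
By (3), this is meromorphic in $\xi$, with poles only in $\alpha+\mathbb Z_{\ge0}$. The poles are simple, because the $m_i$ in (1) are distinct.

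If $O(\alpha,\cdot)$ is entire, then it is zero. Indeed, at distance at least $1/4$ from $\alpha+\mathbb Z_{\ge0}$ we have
$$|m+\alpha-\xi|^{-1}\le(1+4|\xi|)\,|m+\alpha|^{-1}.$$
By the maximum principle, $O(\alpha,\cdot)$ has polynomial growth, so it is a polynomial. It tends to $0$ as $\xi\to-\infty$ by dominated convergence.

Now assume (i). The numbers $|m+\alpha_0|$ are strictly increasing. If $m+\alpha_0$ were the pole of $O(\alpha_0,\cdot)$ nearest to $0$, the Taylor coefficients would be asymptotic to $C(m+\alpha_0)^{-l}$ with $C\ne0$. This contradicts (i). Hence $O(\alpha_0,\cdot)=0$.

By Theorem 1.2(i), the poles of $O(\alpha,\cdot)$ lie in a finite set independent of $\alpha$. For all but countably many $\alpha$, this set misses $\alpha+\mathbb Z_{\ge0}$, and then $O(\alpha,\cdot)=0$. Continuity in $\alpha$ gives (ii). ∎

**Remark 3.2.** For non-empty words, $\tau(v\circ w)=-\tau(w)\circ\tau(v)$. For the empty word,
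$$1\circ w-w\circ1=Dw-wD+\epsilon'\xi w,$$
where $\epsilon'$ is $1$ for $w=Y\cdots X$, is $-1$ for $w=X\cdots Y$, and is $0$ otherwise. So $\tau$ preserves commutators for $\circ$. It fixes each $h_n$, and therefore fixes $W$ pointwise. This recovers Theorem A, which was not used above.

For indices of weight at most $d+2$, condition (iii) is a finite computation. The words of length greater than $d$ span an ideal for $\circ$. One tests $c$ on the Lie algebra over $\mathbb Q(\xi)$ generated by $h_0,\dots,h_d$ in the finite-dimensional quotient.

**Proposition 3.3.** *Theorem 1.1 is false for $\alpha_0=1$. Theorem 1.2(i) is false for every positive integer $\alpha_0$.*

*Proof.* Let $c$ correspond to (2). Of its five words, only $w(3,1,2)=X^2Y^2$ occurs in $h_4$. So $c(h_4)=1$, and (iii) fails, although $O(1,\cdot)=0$. The function $O(1/2,\cdot)$ is not rational, since otherwise the last paragraph of the preceding proof would give (ii).

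Take $\mathcal A$ and $K$ as in the proof of Proposition 2.4, with $d$ large. Let $\mathcal R_\alpha$ be the $\mathbb C(\xi)$-space of linear forms whose value at $K(\alpha)$ is rational. By Theorem 1.2(i) and the example just given, $\mathcal R_{1/2}\subsetneq\mathcal R_1$. By (6), $\dim\mathcal R_\alpha=\dim\mathcal R_{\alpha+1}$. Hence $\mathcal R_n\not\subset\mathcal R_{1/2}$ for every positive integer $n$. ∎

**Remark 3.4.** At a non-integral $\alpha_0$, the sequences $(S_l(\mathbf k;\alpha_0))_{l\ge0}$ with $\mathbf k$ of weight $k$ span a space of the same dimension as the degree-$(k-2)$ part of $W$. We have not found a closed formula for this dimension, and we do not know whether Theorem A and the double Ohno relation span the annihilator of $W$. The problem of [3] at $\alpha=1$ is not solved here.

## 4. Proof of Theorem 1.3 and a linear independence result

For the series $Z(\mathbf k;\alpha,\beta)$, the image of $\mathfrak i$ can be computed exactly. The computation rests on the following lemma.

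**Lemma 4.1.** *The Lie subalgebra $\mathfrak h\subset\mathfrak H$ generated by all $X^n$ and $Y^n$ $(n\ge1)$ contains $[\mathfrak H,\mathfrak H]$.*

*Proof.* Let $L$ be the free Lie algebra on $X,Y$. The graded algebra of $\mathfrak H=U(L)$ for the Poincaré–Birkhoff–Witt filtration is the Poisson algebra $\mathcal S=\operatorname{Sym}(L)$. The symbols of elements of $\mathfrak h$ span a Lie subalgebra $\mathfrak p\subset\mathcal S$. It contains all $X^n,Y^n$, and has the same dimension as $\mathfrak h$ in each bidegree.

Symmetrization commutes with $\operatorname{ad}L$, so it identifies $\{X,\mathcal S\}+\{Y,\mathcal S\}$ with $[X,\mathfrak H]+[Y,\mathfrak H]=[\mathfrak H,\mathfrak H]$. In bidegrees involving both letters, $\mathfrak h\subset[\mathfrak H,\mathfrak H]$. In the other bidegrees, $[\mathfrak H,\mathfrak H]$ vanishes. So it suffices to prove that $\{X,\mathcal S\}+\{Y,\mathcal S\}\subset\mathfrak p$.

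Let $B_X$ consist of the $g\in\mathcal S$ with $\{X^n,g\}\in\mathfrak p$ for all $n\ge1$. It contains $1$ and $\mathfrak p$. It is a $\mathbb C[X]$-module, because $\{X^n,Xg\}=\frac n{n+1}\{X^{n+1},g\}$. Define $B_Y$ likewise, and put
$$\mathcal C=\{g\in\mathcal S:\ \mathbb C[X,Y]\,g\subset B_X\cap B_Y\}.$$
This is a $\mathbb C[X,Y]$-module containing $1$.

Let $g\in\mathcal C$ and $r\in\mathbb C[X,Y]$. Then
$$\{X,Y\}\,rg=\{X,Yrg\}-Y\{X,rg\}\in B_Y,$$
and by symmetry this element also lies in $B_X$. Consequently
$$r\{X,g\}=\{X,rg\}-\frac{\partial r}{\partial Y}\{X,Y\}\,g\in B_X\cap B_Y.$$
So $\mathcal C$ is stable under $\{X,\cdot\}$, and likewise under $\{Y,\cdot\}$.

If $\ell\,\mathcal C\subset\mathcal C$, the Leibniz rule shows that $\{X,\ell\}$ and $\{Y,\ell\}$ have the same property. Thus $L\,\mathcal C\subset\mathcal C$, and $\mathcal C=\mathcal S$. ∎

*Proof of Theorem 1.3.* Take $x=\xi+X$, $y=Y$ and $\beta=\alpha-\xi$, so that $K(\alpha)=\sum_wZ(w)w$. Let $\pi:\mathcal P\to\mathfrak H$ be the graded homomorphism with $e\mapsto1$, $N\mapsto X$ and $Q(u)\mapsto1-Y/u$. Then $\pi(P_\xi)=P$, and (11) gives
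$$\pi\Lambda(\alpha,\xi)=K(\alpha)(\xi+D).$$
We have $\pi(q_n)=-Y^n/n$, and these elements commute. Hence Lemma 4.1 gives
$$\pi(\mathfrak i)=\mathbb C[X]+[\mathfrak H,\mathfrak H].\tag{14}$$

For a necklace $\omega$, let $t_\omega$ be the sum of the coefficients of the words in $\omega$. This is a trace on $\mathfrak H$. The space (14) is the common kernel of the $t_\omega$ for which $\omega$ involves $Y$. By (9) and the trace property,
$$t_\omega\bigl(K(\alpha)(\xi+D)\bigr)=\sum_{m\ge0}t_\omega\bigl((m+\beta-X)^{-1}-(m+\alpha-Y)^{-1}\bigr).$$
This is (5) for $|\operatorname{Re}\xi|<1$, and analytic continuation gives it in general.

Now let $\alpha\notin\mathbb Z$. By Proposition 2.6 and (14), these affine equations generate all algebraic relations over $\mathbb C(\xi)$ among the coefficients of $\pi\Lambda$. In each truncation, right multiplication by $\xi+D$ is an invertible $\mathbb C(\xi)$-linear change of coordinates. So the same equations generate all relations among the coefficients of $K(\alpha)$. ∎

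**Corollary 4.2.** *Fix $\alpha\notin\mathbb Z$. Then $1$ and the functions $\beta\mapsto Z(\mathbf k;\alpha,\beta)$ are linearly independent over $\mathbb C$. Hence the identities (4) span all $\mathbb C$-linear relations among the functions $Z(\mathbf k;\alpha,\beta)$ and $Z(\mathbf k;\beta,\alpha)$ of $\beta$.*

*Proof.* Let $c$ be a linear form on $\mathfrak H$, vanishing in large degrees, such that $c(K(\alpha))$ is independent of $\beta$. By Proposition 2.6(ii), $c(v(\xi+D)^{-1})=0$ for every $v$ in the space (14). Expanding in $\xi^{-1}$, we see that $c$ kills $X^iD^j$ and $[\mathfrak H,\mathfrak H]D^j$ for all $i,j\ge0$.

In particular, $c$ is a trace, and $c(v[X,D]w)=c([wv,X]D)=0$ for all $v,w$. So $c$ factors through the commutative ring $\mathbb C[X,D]$, where it kills every monomial. Thus $c=0$. ∎
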